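\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\Ave}{Ave}
\DeclareMathOperator{\unc}{unc}

\title{Subspaces of $\ell_p$ which are quotients of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $1<p<\infty$ and $p\neq2$, a Banach space which is isomorphic both to a subspace and to a quotient of $L_p$ need not be isomorphic to a complemented subspace of $L_p$. In fact, there is an operator on $\ell_p$ whose range is closed, fails the compact approximation property, and is not isomorphic to a complemented subspace of any Banach lattice. A second example shows that assuming a Schauder basis does not restore complementation. The construction is related to the sums of Rademacher functions and disjoint functions studied by Caldera and Gonz\'alez \cite{CG}, which go back to Rosenthal \cite{Rosenthal}, and assembles spaces of this kind along a binary tree.
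\end{abstract}

\maketitle

\section{Introduction}

A complemented subspace of a Banach space is at once a subspace and a quotient of it. For the spaces $L_p$, the three classes that arise in this way were characterized by Kwapie\'n \cite{Kwapien} in terms of operator ideals. For $1<p<\infty$, the infinite dimensional complemented subspaces are, up to isomorphism, $\ell_2$ and the separable $\mathcal L_p$-spaces \cite{LR}. These results leave undecided whether the two weaker properties together imply the stronger one.

\begin{problem}
Let $1<p<\infty$, and let $X$ be isomorphic to a subspace of $L_p$ and to a quotient of $L_p$. Is $X$ isomorphic to a complemented subspace of $L_p$?
\end{problem}

The spaces in question are the closed ranges of operators on $L_p$. By Pe\l czy\'nski's theorem \cite{Pelczynski}, the corresponding problem for $\ell_p$ asks whether every infinite dimensional closed range of an operator on $\ell_p$ is isomorphic to $\ell_p$. We treat both problems as folklore, since we have not traced their first explicit statement. We know of no earlier answer for any $p\neq2$.

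\medskip

At the ends of the scale the question degenerates: every separable Banach space is a quotient of $\ell_1$, and every quotient of $c_0$ embeds into $c_0$ \cite{JZ74}. Recently Nasseri \cite{Nasseri} proved that the quotient of $L_1$ by the Rademacher span embeds into $L_1$, but for $1<p<\infty$ that span is complemented. In this range, the results of Johnson and Zippin \cite{JZ72} and of Johnson and Odell \cite{JO} restrict the possible examples. For instance, a subspace of $\ell_p$ with a basis is an $\ell_p$-sum of finite dimensional spaces. On the other hand, for $p\neq2$ there are subspaces of $\ell_p$ without the approximation property \cite{Davie,Szankowski}, and subspaces without local unconditional structure \cite{Ketonen,KT}. Duality gives quotients with the same defects. Each of these constructions supplies one of the two representations, and the difficulty is to have both.

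\medskip

Our construction is related to the method by which Caldera and Gonz\'alez \cite[Section~4]{CG} separate dispersed subspaces from subspaces with equi-integrable unit ball. For $p\geq2$ they add a normalized disjoint sequence $(x_n)$ to the Rademacher system $(r_n)$. The span of $(r_n+\lambda x_n)$ carries the maximum of an $\ell_2$-norm and a multiple of an $\ell_p$-norm, and it remains complemented. They also use products $r_n(s)g_n(t)$, in which a narrow peak of $g_n$ holds a fixed part of the $L_2$-norm. Both devices have their origin in Rosenthal's space $X_p$ \cite{Rosenthal}. We use the first to produce norms which dominate each other on different vectors, and our factorization of their maxima through $\ell_p$ resembles the second.

To see how this bears on the problem, take three multiples $\nu,\nu',\nu''$ of $\ell_p(\ell_2)$-norms on $\R^n$, given by nested partitions, and norm the pairs $(f,g)$ by
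\[
\nu(f)+\nu'(g)+\nu''(f-g).
\]
The resulting space embeds into $\ell_p$. If $h$ is the coordinatewise median of $0$, $f$ and $g$, then
\[
(f,g)=(f-h,0)+(0,g-h)+(h,h),
\]
and no summand has larger norm than $(f,g)$. Each summand lies in a subspace on which one of the three terms vanishes, that is, in a space of Rosenthal's type. Thus the space of pairs is also a quotient of $\ell_p$. The decomposition is nonlinear, and when each norm is much larger than the other two on suitable vectors it has no well bounded linear substitute.

\medskip

Section~2 introduces the norms and factors their maxima through $\ell_p$. In Section~3 we place them on the vertices and edges of a binary tree, and construct a quotient map by cutting level sets into pieces of bounded size. Section~4 contains the two obstructions. The first is Enflo's trace argument \cite{Enflo}, in the form developed by Davie \cite{Davie} and Szankowski \cite{Szankowski}. The second adapts the ideas of \cite{JLS,Ketonen,KT}. Our conclusions are collected in the following theorem.

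\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $p\neq2$. There are Banach spaces $X_1$ and $X_2$, each isomorphic both to a subspace of $\ell_p$ and to a quotient of $\ell_p$, such that:
\begin{enumerate}[(i)]
\item $X_1$ has neither the compact approximation property nor local unconditional structure.
\item $X_2$ has an unconditional decomposition into three-dimensional subspaces, and hence a basis, but it does not have local unconditional structure.
\end{enumerate}
In particular, neither space is isomorphic to a complemented subspace of $L_p$, or of any Banach lattice.

Moreover, there is a constant $C=C(p)$ with the following property. For infinitely many $n$ there is an $n$-dimensional space which is $C$-isomorphic to a subspace of $\ell_p$ and to a quotient of $\ell_p$, and whose local unconditional constant is at least $C^{-1}n^{|1/2-1/p|/24}$.
\end{theorem}

\subsection*{Notation}
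Scalars are real, subspaces are closed, and operators are bounded and linear. Until the proof of Theorem~\ref{thm:main} we fix $2<p<\infty$ and put
\[
\kappa=\frac p2,\qquad \alpha=\frac12\Big(\frac12-\frac1p\Big),\qquad \beta=\frac{\alpha}{12}.
\]
Thus $2\alpha p=\kappa-1$. The letter $C$ denotes a constant which depends only on $p$ and may change from line to line. The uniform average over a finite set is written $\Ave$, and $\chi_A$ is the indicator of a set $A$.

Let $D_k=\{0,1\}^k$ and $D=\bigcup_{k\geq0}D_k$. We write $|t|$ for the length of a word $t$, $wt$ for concatenation, and $u\preceq t$ when $u$ is an initial segment of $t$. We view $D$ as a tree with edges $\{t,t\e\}$, $\e\in\{0,1\}$. The word $t$ determines a dyadic interval $I_t\subset[0,1)$ of length $2^{-|t|}$. Finally, $V_k$ is the span of $\{\chi_{I_t}:t\in D_k\}$, and $\cE_k$ is the conditional expectation onto $V_k$.

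\section{Preliminaries}

\subsection{Factorization and approximation}
For a finite dimensional space $Z$, let $\gamma_p(Z)$ be the infimum of $\|A\|\|B\|$ over all operators $A:Z\to\ell_p$ and $B:\ell_p\to Z$ with $BA=I$. Khintchine's inequality and the boundedness of the Rademacher projection give
\begin{equation}\label{eq:hilbert}
\gamma_p\big(\ell_p^m(\ell_2^n)\big)\leq C\qquad(m,n\geq1).
\end{equation}
If $\gamma_p(Z_i)\leq C$ for all $i$, then the identity of $(\sum_iZ_i)_p$ factors through $\ell_p$. This sum is therefore $C$-isomorphic to a subspace and to a quotient of $\ell_p$.

Given a finite dimensional subspace $G$ of a Banach space $X$, let $\unc(G,X)$ be the infimum of $\|A\|\|B\|$ over all factorizations $G\xrightarrow{A}E\xrightarrow{B}X$ of the inclusion, where $E$ is finite dimensional and has a $1$-unconditional basis. The \emph{local unconditional constant} of $X$ is $\sup_G\unc(G,X)$, and $X$ has \emph{local unconditional structure} (l.u.st.) if it is finite \cite{GL}. This holds if and only if $X^{**}$ is isomorphic to a complemented subspace of a Banach lattice \cite{FJT}. In particular, a reflexive space has l.u.st.\ if and only if its dual does.

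A space $X$ has the \emph{compact approximation property} if its identity can be approximated by compact operators, uniformly on compact sets. We will use the standard fact \cite[Proposition~1.e.3]{LT} that every functional
\begin{equation}\label{eq:nuclear}
T\longmapsto\sum_n\psi_n(Ty_n),\qquad y_n\in X,\quad\psi_n\in X^*,\quad\sum_n\|\psi_n\|\|y_n\|<\infty,
\end{equation}
is continuous for the topology of uniform convergence on compact sets.

\subsection{A scale of norms}
For $j\geq0$ and $f\in\bigcup_kV_k$, define
\[
\nu_j(f)=2^{-\alpha j}\big\|(\cE_jf^2)^{1/2}\big\|_{L_p}.
\]
For $j\leq k$, the space $(V_k,\nu_j)$ is isometric to $\ell_p^{2^j}(\ell_2^{2^{k-j}})$. The factor $2^{-\alpha j}$ makes $\nu_j$ the largest of these norms on dyadic intervals of length $2^{-j}$.

\begin{lemma}\label{lem:norms}
Let $f,g\in\bigcup_kV_k$ and $u\in D_j$.
\begin{enumerate}[(i)]
\item If $j\leq k$ and $\cE_kf^2\leq\theta\,\cE_kg^2$, then $\nu_j(f)\leq\theta^{1/2}\nu_j(g)$. In particular, $|f|\leq|g|$ implies $\nu_j(f)\leq\nu_j(g)$.
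\item $\nu_j(f)\leq2^{\alpha(j-i)}\nu_i(f)$ for $i\leq j$.
\item $\nu_i(\chi_{I_u})=2^{-\alpha|i-j|}\nu_j(\chi_{I_u})$ for all $i\geq0$.
\item $\nu_j(\chi_{I_u})\,2^j\int_{I_u}|f|\leq\nu_j(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Apply $\cE_j$ to the hypothesis.

$(ii)$ The function $h=\cE_jf^2$ satisfies $0\leq h\leq2^{j-i}\cE_ih$. Hence
\[
\int h^\kappa\leq2^{(j-i)(\kappa-1)}\int h\,(\cE_ih)^{\kappa-1}=2^{2\alpha p(j-i)}\int(\cE_if^2)^\kappa,
\]
and it suffices to multiply by $2^{-\alpha pj}$.

$(iii)$ The value of $\nu_i(\chi_{I_u})$ is $2^{-\alpha i}2^{-j/p}$ for $i\geq j$, and $2^{\alpha i}2^{-j/2}$ for $i\leq j$.

$(iv)$ We have $\nu_j(f)\geq\nu_j(f\chi_{I_u})=\nu_j(\chi_{I_u})(2^j\int_{I_u}f^2)^{1/2}$. Now use the Cauchy--Schwarz inequality.
\end{proof}

We next show that the maximum of boundedly many of these norms factors well through $\ell_p$. The argument iterates Rosenthal's, and is in the spirit of the independent sums of \cite{Alspach} and the norms given by partitions and weights of \cite{AT}. We give the proof because we need uniform constants. Rosenthal's inequality \cite{Rosenthal} states that independent nonnegative random variables $\xi_u$ satisfy
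\begin{equation}\label{eq:rosenthal}
\E\Big(\sum_u\xi_u\Big)^\kappa\leq C\Big[\Big(\sum_u\E\xi_u\Big)^\kappa+\sum_u\E\xi_u^\kappa\Big].
\end{equation}

\begin{lemma}\label{lem:peaks}
Let $i<j\leq k$ and $\pi=2^{-(j-i)/2}$. Let $(\delta_u)_{u\in D_j}$ be independent $\{0,1\}$-valued random variables with mean $\pi$, and put
\[
g=\pi^{-1/2}\sum_{u\in D_j}\delta_u\chi_{I_u}.
\]
Then, for every $f\in V_k$ and every $V_k$-valued function $F$ of $(\delta_u)$:
\begin{enumerate}[(i)]
\item $\E\,\nu_h(fg)^p\leq C\big(\nu_h(f)^p+\nu_j(f)^p\big)$ for $h\leq i$.
\item $\nu_h(\E[Fg])^p\leq\E\,\nu_h(F)^p$ for all $h$.
\item $\nu_j(\E[Fg])^p\leq\E\,\nu_i(F)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $m_u$ be the value of $\cE_jf^2$ on $I_u$. For $v\in D_h$, the value of $\cE_h(f^2g^2)$ on $I_v$ is the sum of the independent variables $\xi_u=2^{h-j}m_u\delta_u/\pi$, where $v\preceq u\in D_j$. On $I_v$ we have
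\[
\sum_u\E\xi_u=\cE_hf^2,\qquad
\sum_u\E\xi_u^\kappa=(2^{h-j}/\pi)^{\kappa-1}\,\cE_h\big((\cE_jf^2)^\kappa\big).
\]
Since $\pi\geq2^{-(j-h)/2}$, we have $(2^{h-j}/\pi)^{\kappa-1}\leq2^{-\alpha p(j-h)}$. Apply \eqref{eq:rosenthal}, integrate over $[0,1)$, and multiply by $2^{-\alpha ph}$.

$(ii)$ Put $\delta=\sum_u\delta_u\chi_{I_u}$. Since $g=g\delta$ and $\E g^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
(\E[Fg])^2\leq\E[\delta F^2]\leq\E F^2
\end{equation}
at every point of $[0,1)$. Apply $\cE_h$, and then Jensen's inequality.

$(iii)$ Since $\delta\in V_j$, it follows from \eqref{eq:CS} and H\"older's inequality that
\[
\big(\cE_j[(\E[Fg])^2]\big)^\kappa\leq\big(\E[\delta\,\cE_jF^2]\big)^\kappa\leq\pi^{\kappa-1}\,\E\big[(\cE_jF^2)^\kappa\big].
\]
Thus $\nu_j(\E[Fg])^p\leq2^{-\alpha p(j-i)}\E\,\nu_j(F)^p$, and Lemma~\ref{lem:norms}(ii) finishes the proof.
\end{proof}

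\begin{proposition}\label{prop:blocks}
If $1\leq n\leq10$ and $0\leq j_1<\dots<j_n\leq k$, then
\[
\gamma_p\big(V_k,\ \max_{l\leq n}\nu_{j_l}\big)\leq C.
\]
\end{proposition}

\begin{proof}
On a finite probability space $\Omega$, take independent random functions $g_2,\dots,g_n$, where $g_l$ is given by Lemma~\ref{lem:peaks} for the pair $(j_{l-1},j_l)$. Put $g=g_2\cdots g_n$ and $Z=L_p(\Omega;(V_k,\nu_{j_1}))$, so that $\gamma_p(Z)\leq C$ by \eqref{eq:hilbert}. Define
\[
A:V_k\to Z,\quad Af=fg,\qquad\qquad B:Z\to V_k,\quad BF=\E[Fg].
\]
Then $BA=I$, because $\E g^2=1$.

To estimate $A$, put $f_l=fg_{l+1}\cdots g_n$ and $s_l=\sum_{m\leq l}\E\,\nu_{j_m}(f_l)^p$. Applying Lemma~\ref{lem:peaks}(i) conditionally on $f_l$, we get $s_{l-1}\leq Cs_l$. Hence
\[
\|Af\|^p=s_1\leq Cs_n\leq C\max_l\nu_{j_l}(f)^p.
\]

To estimate $B$, put $F_1=F$, and let $F_l$ be the result of integrating $F_{l-1}g_l$ in the variables that define $g_l$. Then $F_n=BF$. By Lemma~\ref{lem:peaks}(ii) and (iii), for every $l$,
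\[
\nu_{j_l}(F_n)^p\leq\E\,\nu_{j_l}(F_l)^p\leq\dots\leq\E\,\nu_{j_1}(F_1)^p=\|F\|^p.
\]
Thus $\|B\|\leq1$.
\end{proof}

\section{Subspaces and quotients of $\ell_p$ built on a tree}

We assign the norms $\nu_j$ to the levels of the tree so that nearby levels receive very different norms. For $m\geq0$, let $\bar m\in\{0,\dots,6\}$ be the residue of $m$ modulo $7$, and put
\[
d(m)=\bar m\lfloor m/12\rfloor\leq m/2.
\]
If $k\geq6$ and $k-5\leq m\leq k+1$, then $|d(m)-\bar mk/12|\leq9$. These seven values of $m$ have distinct residues, so
\begin{equation}\label{eq:separation}
|d(l)-d(m)|\geq\frac k{12}-18\qquad(k-5\leq l<m\leq k+1).
\end{equation}

For $x:D\to\R$, $k\geq0$ and $\e\in\{0,1\}$, consider the following elements of $V_k$:
\[
P_kx=\sum_{t\in D_k}x(t)\chi_{I_t},\qquad
\Delta_k^\e x=\sum_{t\in D_k}\big(x(t\e)-x(t)\big)\chi_{I_t}.
\]

\begin{definition}
For $k\geq5$, the maps $P_k$, $\Delta_k^0$, $\Delta_k^1$ are the \emph{tests of level $k$}, and their \emph{indices} are $k$, $k-2$, $k-4$, respectively. If $\Phi$ is a test of index $m$, we write $\nu_\Phi=\nu_{d(m)}$.

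Let $Y$ be the space of all $x:D\to\R$ which vanish on the words of length at most $5$ and satisfy
\[
\|x\|=\Big(\sum_\Phi\nu_\Phi(\Phi x)^p\Big)^{1/p}<\infty,
\]
where $\Phi$ runs over all tests. For $L\subset\{6,7,\dots\}$, let $Y_L$ consist of those $x\in Y$ which are supported on $\bigcup_{k\in L}D_k$.
\end{definition}

Point evaluations are continuous on $Y$, and the norm is lower semicontinuous for pointwise convergence. Hence $Y$ is complete and each $Y_L$ is closed. By \eqref{eq:hilbert}, the isometry $x\mapsto(\Phi x)_\Phi$ gives the first of the two representations.

\begin{proposition}\label{prop:subspace}
The space $Y$ is isomorphic to a subspace of $\ell_p$. In particular, $Y$ is reflexive.
\end{proposition}

For the second one, call a \emph{shape} any nonempty subset $\sigma$ of $D_1\cup\dots\cup D_5$. There are fewer than $2^{62}$ shapes. Write $w\sigma=\{wu:u\in\sigma\}$, and for $k\geq5$ put
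\[
Z_{k,\sigma}=\operatorname{span}\{\chi_{w\sigma}:w\in D_k\}\subset Y.
\]
Only the tests of levels $k,\dots,k+5$ can be nonzero on $Z_{k,\sigma}$. Consequently, each test is nonzero on $Z_{k,\sigma}$ for at most $n_0=6\cdot2^{62}$ pairs $(k,\sigma)$.

\begin{lemma}\label{lem:shapes}
For all $k\geq5$ and all shapes $\sigma$, we have $\gamma_p(Z_{k,\sigma})\leq C$.
\end{lemma}

\begin{proof}
Let $y=\sum_{w\in D_k}c_w\chi_{w\sigma}$ and $f=\sum_{w\in D_k}c_w\chi_{I_w}$. Let $\Phi$ be a test of level $l\in[k,k+5]$. For $w\in D_k$ and $u\in D_{l-k}$, the value of $\Phi y$ on $I_{wu}$ is $c_w\eta_u$, where $\eta_u\in\{0,1,-1\}$ depends only on $u$, $\sigma$ and $\Phi$. Hence
\[
\cE_k\big[(\Phi y)^2\big]=\theta_\Phi f^2,
\]
where $\theta_\Phi$ is independent of $y$, and either $\theta_\Phi=0$ or $2^{-5}\leq\theta_\Phi\leq1$. Since $\sigma\neq\emptyset$, some $\theta_\Phi$ is nonzero.

The index $m$ of $\Phi$ belongs to $[k-4,k+5]$, so $d(m)\leq(k+5)/2\leq k$. Thus $\nu_\Phi(\Phi y)=\theta_\Phi^{1/2}\nu_{d(m)}(f)$ by Lemma~\ref{lem:norms}(i). Summing over the eighteen tests involved, we see that $\|y\|$ is equivalent, with absolute constants, to the maximum of at most ten of the norms $\nu_j(f)$, $j\leq k$. Now apply Proposition~\ref{prop:blocks}.
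\end{proof}

The norm on an edge of the tree also appears on a vertex a few levels closer to the root. This is what allows us to cut every function into pieces of bounded size.

\begin{theorem}\label{thm:quotient}
For every $L\subset\{6,7,\dots\}$, the space $Y_L$ is $C$-isomorphic to a quotient of $\ell_p$.
\end{theorem}

\begin{proof}
Let $Z$ be the $\ell_p$-sum of those spaces $Z_{k,\sigma}$ which are contained in $Y_L$. By Lemma~\ref{lem:shapes}, $Z$ is $C$-isomorphic to a quotient of $\ell_p$. Define
\[
Q:Z\to Y_L,\qquad Q\big((y_{k,\sigma})\big)=\sum_{k,\sigma}y_{k,\sigma}.
\]
The sum is finite at each point of $D$. Since each test is nonzero on at most $n_0$ summands, H\"older's inequality gives $\|Q\|\leq n_0$.

It remains to find, for each $x\in Y_L$, a preimage of norm at most $C\|x\|$. The positive and negative parts of $x$ satisfy $|\Phi x^\pm|\leq|\Phi x|$ for every test, so we may assume that $x\geq0$.

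For $|t|\geq5$, define the \emph{guard} $g(t,\e)$ of the edge $\{t,t\e\}$ as the initial segment of $t$ of length $|t|-2-2\e$. Given a set $U$ of words of length at least $6$, form a graph on $U$ by keeping those edges which have both endpoints in $U$ and guard outside $U$. We call the connected components of this graph the \emph{pieces} of $U$.

\medskip
\noindent\textbf{Claim 1.} \emph{Every piece $K$ of $U$ has the form $w\sigma$, where $w$ is the parent of the shortest word of $K$ and $\sigma$ is a shape.}

Being connected, $K$ has a unique shortest word $v$, and all its words extend $v$. Suppose that $K$ contains a word of length at least $|v|+5$. Then it contains a path of kept edges from $v$ to a word $t\e$ with $|t|=|v|+4$. The guard $g(t,\e)$ has length $|v|+2$ or $|v|$, so it lies on this path and belongs to $U$. This is impossible, because $\{t,t\e\}$ was kept.

\medskip
\noindent\textbf{Claim 2.} \emph{For $|t|\geq5$ and $\e\in\{0,1\}$, the pieces $K$ of $U$ satisfy}
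\[
\sum_K|\chi_K(t\e)-\chi_K(t)|\leq|\chi_U(t\e)-\chi_U(t)|+2\chi_U(g(t,\e)).
\]

If at most one of $t$, $t\e$ belongs to $U$, the sum equals the first term on the right. If both belong to $U$ and the edge is kept, the sum is $0$. In the remaining case the sum is at most $2$, and the guard belongs to $U$.

\medskip

We apply these claims to the level sets $U_\lambda=\{t:x(t)>\lambda\}$. For a nonempty finite set $K\subset D$, let $c_K$ be the Lebesgue measure of
\[
\{\lambda>0:K\text{ is a piece of }U_\lambda\}.
\]
This set is bounded and is determined by finitely many values of $x$, so it is a finite union of intervals. Since the pieces partition $U_\lambda$, we have $x=\sum_Kc_K\chi_K$ pointwise. For each test $\Phi$, put $h_\Phi=\sum_Kc_K|\Phi\chi_K|$.

\medskip
\noindent\textbf{Claim 3.} \emph{We have $\big(\sum_\Phi\nu_\Phi(h_\Phi)^p\big)^{1/p}\leq5\|x\|$.}

Clearly $h_{P_l}=P_lx$. Integrating the inequality of Claim~2 with respect to $\lambda$, we obtain
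\[
h_{\Delta_l^\e}\leq|\Delta_l^\e x|+2P_{l-2-2\e}\,x.
\]
If $l-2-2\e\leq5$, the last term vanishes. Otherwise $P_{l-2-2\e}$ is a test with the same index as $\Delta_l^\e$. Each $P_m$ occurs in this way at most twice, and the claim follows from Minkowski's inequality.

\medskip

Finally, write each $K$ with $c_K>0$ as $w\sigma$ according to Claim~1. Let $y_{k,\sigma}\in Z_{k,\sigma}$ be the sum of the terms $c_K\chi_K$ having shape $\sigma$ and $|w|=k$. Each such $K$ lies in the support of $x$. Thus $y_{k,\sigma}\neq0$ implies $k+|u|\in L$ for all $u\in\sigma$, that is, $Z_{k,\sigma}\subset Y_L$. Moreover $|\Phi y_{k,\sigma}|\leq h_\Phi$, and therefore
\[
\sum_{k,\sigma}\|y_{k,\sigma}\|^p\leq n_0\sum_\Phi\nu_\Phi(h_\Phi)^p\leq n_05^p\|x\|^p.
\]
Hence $(y_{k,\sigma})$ is the required preimage of $x$.
\end{proof}

\section{Approximation and unconditional structure}

For $|t|\geq6$, let $e_t=\chi_{\{t\}}\in Y$, and let $e_t^*\in Y^*$ be the evaluation at $t$. Given $k\geq6$ and $\e\in\{0,1\}$, we consider four \emph{systems} $(\phi_t,z_t)_{t\in D_k}$ in $Y^*\times Y$, each with an associated integer $m$:
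\[
\begin{array}{c|c|c|c}
\text{system}&\phi_t&z_t&m\\ \hline
0&e_t^*&e_t&k\\
1&e_t^*&e_{t\e}&k\\
2&e_{t\e}^*&e_t&k+1\\
3&e_{t\e}^*-e_t^*&e_{t\e}+e_t&k-2-2\e
\end{array}
\]
Fix one of them and put $j=d(m)$, so that $j\leq(k+1)/2\leq k-1$. For $u\in D_j$ and a choice of signs $\rho=(\rho_t)_{t\in D_k}$, define
\[
\psi_{u,\rho}=2^{j-k}\nu_j(\chi_{I_u})\sum_{u\preceq t\in D_k}\rho_t\phi_t,\qquad
y_{u,\rho}=\frac1{\nu_j(\chi_{I_u})}\sum_{u\preceq t\in D_k}\rho_tz_t.
\]
Both obstructions rest on the following estimates.

\begin{lemma}\label{lem:key}
For all four systems, $\|\psi_{u,\rho}\|\leq\sqrt2$ and $\|y_{u,\rho}\|\leq8$. For systems $1$, $2$ and $3$,
\[
\|y_{u,\rho}\|\leq C2^{-\beta k}.
\]
\end{lemma}

\begin{proof}
Let $x\in Y$ and $f=\sum_{t\in D_k}\phi_t(x)\chi_{I_t}$. By Lemma~\ref{lem:norms}(iv), $|\psi_{u,\rho}(x)|\leq\nu_j(f)$. In systems $0$ and $1$ we have $f=P_kx$, and in system $3$ we have $f=\Delta_k^\e x$. In these cases the test has index $m$, so $\nu_j(f)\leq\|x\|$. In system $2$ we have $f^2\leq2\cE_k[(P_{k+1}x)^2]$, and Lemma~\ref{lem:norms}(i) gives $\nu_j(f)\leq\sqrt2\|x\|$.

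Now let $y=\sum_{u\preceq t\in D_k}\rho_tz_t$. This function is supported on $D_k\cup D_{k+1}$, so only the following eight tests can be nonzero on it:
\[
\begin{array}{c|cccccccc}
\text{test}&\Delta_{k-1}^1&\Delta_k^1&\Delta_{k-1}^0&\Delta_{k+1}^1&\Delta_k^0&\Delta_{k+1}^0&P_k&P_{k+1}\\ \hline
\text{index}&k-5&k-4&k-3&k-3&k-2&k-1&k&k+1
\end{array}
\]
Since $|u|\leq k-1$, each of them satisfies $|\Phi y|\leq\chi_{I_u}$. If $\Phi$ has index $l$, then Lemma~\ref{lem:norms}(iii) yields
\[
\nu_\Phi(\Phi y)\leq2^{-\alpha|d(l)-d(m)|}\,\nu_j(\chi_{I_u}).
\]
Thus $\|y_{u,\rho}\|\leq8$. In systems $1$, $2$ and $3$, the only test of index $m$ in the table is $P_k$, $P_{k+1}$ and $\Delta_k^\e$, respectively, and it vanishes on $y$. For the other tests \eqref{eq:separation} applies. Hence $\|y_{u,\rho}\|\leq8\cdot2^{18\alpha}2^{-\beta k}$.
\end{proof}

\begin{theorem}\label{thm:CAP}
Neither $Y$ nor $Y^*$ has the compact approximation property.
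\end{theorem}

\begin{proof}
For an operator $T$ on $Y$ and $k\geq6$, put
\[
\tau_k(T)=2^{-k}\sum_{t\in D_k}e_t^*(Te_t).
\]
For each of the four systems, averaging over the signs gives
\begin{equation}\label{eq:average}
2^{-k}\sum_{t\in D_k}\phi_t(Tz_t)=\Ave_{u,\rho}\psi_{u,\rho}(Ty_{u,\rho}).
\end{equation}
Denote this quantity, for system $i$, by $S^i_{k,\e}(T)$. Summing the identity
\[
e_{t\e}^*(Te_{t\e})-e_t^*(Te_t)=e_t^*(Te_{t\e})-e_{t\e}^*(Te_t)+(e_{t\e}^*-e_t^*)\big(T(e_{t\e}+e_t)\big)
\]
over $t\in D_k$ and $\e\in\{0,1\}$, we obtain
\[
\tau_{k+1}(T)-\tau_k(T)=\frac12\sum_{\e=0}^1\big(S^1_{k,\e}(T)-S^2_{k,\e}(T)+S^3_{k,\e}(T)\big).
\]
By \eqref{eq:average} and Lemma~\ref{lem:key}, the right-hand side is a finite sum $\sum_n\psi_n(Ty_n)$, with $\psi_n$ and $y_n$ independent of $T$ and $\sum_n\|\psi_n\|\|y_n\|\leq C2^{-\beta k}$. Hence $\tau(T)=\lim_k\tau_k(T)$ exists, and $\tau$ is a functional of the form \eqref{eq:nuclear}. Clearly $\tau(I)=1$.

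Suppose that $T$ is compact. By \eqref{eq:average} and Lemma~\ref{lem:key} for system $0$, there are vectors $v_k$, supported on $D_k$, such that $\|v_k\|\leq8$ and $|\tau_k(T)|\leq\sqrt2\|Tv_k\|$. The sequence $(v_k)$ tends to $0$ pointwise, so it is weakly null in the reflexive space $Y$. Thus $\|Tv_k\|\to0$ and $\tau(T)=0$. Therefore $\tau$ separates the identity from the compact operators, and $Y$ fails the compact approximation property.

For operators $R$ on $Y^*$, the functional $R\mapsto\tau(R^*)=\sum_n(R\psi_n)(y_n)$ again has the form \eqref{eq:nuclear}. It equals $1$ at the identity and vanishes on the compact operators, which gives the assertion for $Y^*$.
\end{proof}

The second obstruction involves only two consecutive levels. For $k\geq6$, let $G_k=Y_{\{k,k+1\}}$, a space of dimension $3\cdot2^k$.

\begin{theorem}\label{thm:lust}
For every $k\geq6$, we have $\unc(G_k,Y)\geq C^{-1}2^{\beta k}$.
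\end{theorem}

\begin{proof}
First, all real numbers $a,a',b,b'$ satisfy
\begin{equation}\label{eq:scalar}
|ab|\leq2\big(|a'b|+|ab'|+|(a'+a)(b'-b)|\big).
\end{equation}
Indeed, $|ab|\leq\min\{|ab|,|a'b'|\}+|a'b'-ab|$. The minimum is at most $(|a'b||ab'|)^{1/2}$, while $a'b'-ab=a'b-ab'+(a'+a)(b'-b)$.

Let $A:G_k\to E$ and $B:E\to Y$ factor the inclusion, where $E=\R^n$ has a norm for which the unit vector basis is $1$-unconditional. Taking absolute values coordinatewise, we have $\langle|\xi^*|,|\xi|\rangle\leq\|\xi^*\|\|\xi\|$ for $\xi^*\in E^*$ and $\xi\in E$. Take $\e=0$, and for system $i$ put
\[
s_i=2^{-k}\sum_{t\in D_k}\big\langle|B^*\phi_t|,|Az_t|\big\rangle.
\]
Since $\langle B^*e_t^*,Ae_t\rangle=1$, we have $s_0\geq1$. Apply \eqref{eq:scalar} to the coordinates $a,a',b,b'$ of $Ae_t$, $Ae_{t0}$, $B^*e_t^*$, $B^*e_{t0}^*$. Summing over the coordinates and over $t$, we get
\begin{equation}\label{eq:s}
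1\leq s_0\leq2(s_1+s_2+s_3).
\end{equation}

By the Cauchy--Schwarz and Khintchine inequalities, finite families of scalars satisfy
\[
\sum_t|b_ta_t|\leq2\Ave_{\rho,\rho'}\Big|\sum_t\rho_tb_t\Big|\,\Big|\sum_t\rho'_ta_t\Big|.
\]
We use this in each coordinate, for each of the sets $\{t\in D_k:u\preceq t\}$ with $u\in D_j$. For $i=1,2,3$, Lemma~\ref{lem:key} then gives
\[
s_i\leq2\Ave_{u,\rho,\rho'}\big\langle|B^*\psi_{u,\rho}|,|Ay_{u,\rho'}|\big\rangle\leq C2^{-\beta k}\|A\|\|B\|.
\]
Together with \eqref{eq:s}, this proves the theorem.
\end{proof}

We can now assemble the examples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The case $2<p<\infty$.} By Proposition~\ref{prop:subspace} and Theorem~\ref{thm:quotient}, every $Y_L$ is $C$-isomorphic to a subspace and to a quotient of $\ell_p$. The space $X_1=Y$ satisfies $(i)$ by Theorems~\ref{thm:CAP} and~\ref{thm:lust}.

Let $X_2=Y_L$, where $L=\{k\geq6:k\not\equiv2\pmod3\}$. Each test is nonzero on at most one of the spaces $G_6,G_9,G_{12},\dots$, so $X_2$ is their $\ell_p$-sum. The triples $\{t,t0,t1\}$, with $|t|\in\{6,9,12,\dots\}$, partition $\bigcup_{k\in L}D_k$. Changing the sign of $x\in X_2$ on any family of these triples leaves every $|\Phi x|$ unchanged. Hence the triples define a $1$-unconditional decomposition of $X_2$ into three-dimensional subspaces. Choosing an Auerbach basis in each of them, we obtain a basis of $X_2$. Since $\unc(G_k,X_2)\geq\unc(G_k,Y)$ for $k=6,9,\dots$, the space $X_2$ fails l.u.st.

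For the last assertion take $G_k$, and note that $\unc(G_k,G_k)\geq\unc(G_k,Y)\geq C^{-1}(\dim G_k)^\beta$.

\medskip
\noindent\textbf{The case $1<p<2$.} Take the duals of the spaces constructed for the conjugate exponent. Duality exchanges subspaces and quotients. For reflexive spaces it preserves the failure of l.u.st.\ and the existence of an unconditional decomposition into three-dimensional subspaces. It also preserves the local unconditional constant of a finite dimensional space, and $|1/2-1/p|$ is the same for conjugate exponents. The failure of the compact approximation property is part of Theorem~\ref{thm:CAP}.

\medskip

In both cases $X_1$ and $X_2$ are reflexive and fail l.u.st., so they are not isomorphic to complemented subspaces of Banach lattices.
\end{proof}

\begin{corollary}
Let $1<p<\infty$, $p\neq2$. On each of the spaces $\ell_p$ and $L_p$ there is an operator whose range is closed and has neither the compact approximation property nor local unconditional structure.
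\end{corollary}

\begin{proof}
Compose a surjection $\ell_p\to X_1$ with an embedding $X_1\to\ell_p$. For $L_p$, use a complemented copy of $\ell_p$.
\end{proof}

\begin{remark}
Every infinite dimensional subspace of $\ell_p$ contains a complemented copy of $\ell_p$ \cite{Pelczynski}. Hence each of $X_1$ and $\ell_p$ is isomorphic to a subspace and to a quotient of the other. Up to isomorphism, these two spaces have the same subspaces and the same quotients.
\end{remark}

Our proof distinguishes $X_2$ from the $\mathcal L_p$-spaces through its lack of unconditional structure, so it does not decide the following case.

\begin{question}
Let $X$ be an infinite dimensional space with an unconditional basis, isomorphic to a subspace and to a quotient of $\ell_p$, where $1<p<\infty$. Is $X$ isomorphic to $\ell_p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alspach} D. E. Alspach, \textit{Tensor products and independent sums of $\mathcal L_p$-spaces, $1<p<\infty$}, Mem. Amer. Math. Soc. \textbf{138} (1999), no.~660.

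\bibitem{AT} D. E. Alspach, S. Tong, \textit{Subspaces of $L_p$, $p>2$, determined by partitions and weights}, Studia Math. \textbf{159} (2003), 207--227.

\bibitem{CG} A. Caldera, M. Gonz\'alez, \textit{$L$-tauberian operators and subspaces with equi-integrable unit ball}, arXiv:2610.32432 (2026).

\bibitem{Davie} A. M. Davie, \textit{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Enflo} P. Enflo, \textit{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{FJT} T. Figiel, W. B. Johnson, L. Tzafriri, \textit{On Banach lattices and spaces having local unconditional structure, with applications to Lorentz function spaces}, J. Approx. Theory \textbf{13} (1975), 395--412.

\bibitem{GL} Y. Gordon, D. R. Lewis, \textit{Absolutely summing operators and local unconditional structures}, Acta Math. \textbf{133} (1974), 27--48.

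\bibitem{JLS} W. B. Johnson, J. Lindenstrauss, G. Schechtman, \textit{On the relation between several notions of unconditional structure}, Israel J. Math. \textbf{37} (1980), 120--129.

\bibitem{JO} W. B. Johnson, E. Odell, \textit{Subspaces and quotients of $\ell_p\oplus\ell_2$ and $X_p$}, Acta Math. \textbf{147} (1981), 117--147.

\bibitem{JZ72} W. B. Johnson, M. Zippin, \textit{On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{13} (1972), 311--316.

\bibitem{JZ74} W. B. Johnson, M. Zippin, \textit{Subspaces and quotient spaces of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{17} (1974), 50--55.

\bibitem{Ketonen} T. Ketonen, \textit{On unconditionality in $L_p$ spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{35} (1981).

\bibitem{KT} R. A. Komorowski, N. Tomczak-Jaegermann, \textit{Banach spaces without local unconditional structure}, Israel J. Math. \textbf{89} (1995), 205--226.

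\bibitem{Kwapien} S. Kwapie\'n, \textit{On operators factorizable through $L_p$ space}, Bull. Soc. Math. France, M\'em. \textbf{31--32} (1972), 215--225.

\bibitem{LR} J. Lindenstrauss, H. P. Rosenthal, \textit{The $\mathcal L_p$ spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \textit{Classical Banach Spaces I, Sequence Spaces}, Springer, 1977.

\bibitem{Nasseri} A. B. Nasseri, \textit{The Rademacher quotient of $L^1$ embeds into $L^1$ and its weak Calkin algebra is uniformly incompressible}, arXiv:2609.26984 (2026).

\bibitem{Pelczynski} A. Pe\l czy\'nski, \textit{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Rosenthal} H. P. Rosenthal, \textit{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Szankowski} A. Szankowski, \textit{Subspaces without the approximation property}, Israel J. Math. \textbf{30} (1978), 123--129.

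\end{thebibliography}

\end{document}
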